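\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ba}{\mathbf a}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Conjecture}{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of periodicity of Betti numbers]{A short proof of the periodicity of Betti numbers of monomial curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given positive integers $a_1<\cdots<a_n$ and $j$, let $I(\ba+j)$ be the ideal of the affine monomial curve with exponents $a_1+j,\dots,a_n+j$ over any field. Vu proved that the Betti numbers of $I(\ba+j)$ are eventually periodic in $j$ with period $b=a_n-a_1$, as Herzog and Srinivasan had conjectured. We derive this theorem from the pigeonhole principle and one short exact sequence. The proof shows that periodicity holds as soon as $a_1+j>(b-1)^2$, and this bound is sharp. It also applies to the projective closures of the curves.
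\end{abstract}
\maketitle

\section{Introduction}

Fix a field $K$ and a sequence $\ba=(a_1<\cdots<a_n)$ of $n\ge 2$ positive integers, and put $R=K[x_1,\dots,x_n]$. The monomial curve with exponents $\ba$ is defined by the kernel $I(\ba)$ of the map $R\to K[t]$, $x_i\mapsto t^{a_i}$. Adding a positive integer $j$ to every exponent gives the shifted sequence $\ba+j$. We write $\beta_i(M)=\dim_K\Tor_i^R(M,K)$ for the Betti numbers of an $R$-module $M$, and we set $b=a_n-a_1$.

\begin{Conjecture}[Herzog--Srinivasan]\label{Conj}
For $j\gg0$, the ideals $I(\ba+j)$ and $I(\ba+j+b)$ have the same Betti numbers.
\end{Conjecture}

Jayanthan and Srinivasan \cite{JS} settled the case $n=3$, and Gimenez, Sengupta and Srinivasan \cite{GSS} settled the case of arithmetic sequences. Vu \cite{V} then proved the whole conjecture. His proof passes to the projective closures, finds a double cone structure on their squarefree divisor complexes, matches the complexes for $j$ with those for $j+b$, and finally compares them with the complexes of the affine curves. Later, periodicity in the range $a_1+j>b^2$ was obtained for the number of generators by Conaway et al.\ \cite{C+}, and for the last Betti number by O'Neill and Pelayo \cite{OP}. Bogart, Goodrick and Woods \cite{BGW} used parametric Presburger arithmetic to show that Betti numbers are eventually quasi-polynomial in far more general families, but their result gives neither boundedness nor the period.

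We give a short, self-contained proof of Vu's theorem in the following form.

\begin{Theorem}\label{main}
If $a_1+j>(b-1)^2$, then $\beta_i(I(\ba+j))=\beta_i(I(\ba+j+b))$ for all $i$.
\end{Theorem}

The idea is as follows. The homogeneous polynomials in $I(\ba+j)$ generate an ideal $J(\ba)$ which does not depend on $j$. We show that, for large $j$, the $R$-module $I(\ba+j)/J(\ba)$ is itself periodic in $j$ up to isomorphism. Indeed, it is the product of a single binomial with a module $B_r$ spanned by monomials in two variables, and $B_r$ depends only on $j$ modulo $b$. One term of the binomial is divisible by $x_1$ and the other by $x_n$. Multiplication by it therefore induces zero on $\Tor^R(-,K)$, and we get
$$\beta_i(I(\ba+j))=\beta_i(J(\ba))+\beta_i(B_r).$$

\begin{Example}
For $\ba=(1,2,3,4)$, the ideal $J(\ba)$ defines the twisted cubic and has Betti numbers $(3,2)$. The module $B_r$ is spanned by all monomials of $K[u,v]$ whose degree is $r$ modulo $3$. For $j\ge4$ the formula gives the following values.
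\begin{center}
\begin{tabular}{c|c|c|c}
$j \bmod 3$ & $r$ & $\beta(B_r)$ & $\beta(I(\ba+j))$\\ \hline
$0$ & $2$ & $(3,6,3)$ & $(6,8,3)$\\
$1$ & $1$ & $(2,3,1)$ & $(5,5,1)$\\
$2$ & $0$ & $(1,3,2)$ & $(4,5,2)$
\end{tabular}
\end{center}
\end{Example}

Several ingredients come from earlier work. The idea of separating the syzygies of $J(\ba)$ from the others, the integer $e$ defined below, and the special role of $x_1$ and $x_n$ are all in \cite{V}. For arithmetic sequences, the resolutions in \cite{GSS} are built by mapping cones from that of a rational normal curve, which is a precursor of our exact sequence. The ring $B_0$ is the usual Cohen--Macaulayfication of the coordinate ring of a projective monomial curve; compare \cite{GSW}. Lemma \ref{absorb} is a version of Nathanson's theorem on iterated sumsets \cite{N}, and we prove it by a standard zero-sum argument, such as the one in \cite{GS}.

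The method also locates the start of periodicity. The problem of improving Vu's bound for it was posed in \cite[Open problem 5.2]{GGG}. Proposition \ref{sharp} shows that the bound in Theorem \ref{main} is the best one in terms of $b$. Corollary \ref{regbound} gives a second bound, $a_1+j>b(\reg J(\ba)-1)$. It confirms the expectation, stated in the introduction of \cite{V}, that $j>b(n+\reg J(\ba))$ is enough.

Section \ref{notation} fixes notation, and Section \ref{structure} establishes the exact sequence. In Section \ref{affine} we deduce Theorem \ref{main} and show that its bound is sharp. Section \ref{proj}, which is not needed for Theorem \ref{main}, treats the projective closures and the second bound.

\section{Preliminaries}\label{notation}

We keep the following notation from now on.

\begin{itemize}
\item Put $p_i=a_i-a_1$ and $q_i=a_n-a_i$. Thus $p_i+q_i=b$ and $p_1=q_n=0$.
\smallskip
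\item Put $d=\gcd(p_1,\dots,p_n)=\gcd(q_1,\dots,q_n)$, a divisor of $b$.
\smallskip
\item Put $m=a_1+j$ and $e=d/\gcd(d,m)$. Thus $d\mid km$ if and only if $e\mid k$.
\smallskip
\item Inside the polynomial ring $K[u,v]$, consider the subrings
$$A=K[u^{p_1}v^{q_1},\dots,u^{p_n}v^{q_n}]\ \subseteq\ B=K[u^{p_1},\dots,u^{p_n},v^{q_1},\dots,v^{q_n}].$$
A monomial $u^pv^q$ lies in $B$ if and only if both $u^p$ and $v^q$ do.
\smallskip
\item For $r\in\ZZ$, let $B_r$ be the span of the monomials $u^pv^q\in B$ with $p+q\equiv r\pmod b$. This is a $\ZZ/b\ZZ$-grading of $B$, and $A\subseteq B_0$.
\end{itemize}

The map $R\to A$, $x_i\mapsto u^{p_i}v^{q_i}$, makes $A$ and each $B_r$ into $R$-modules, none of which depends on $j$. On these modules $x_1$ acts as $v^b$ and $x_n$ acts as $u^b$.

The kernel of $R\to A$ is a homogeneous ideal. A form $g\in R$ lies in it if and only if $g(t^{p_1},\dots,t^{p_n})=0$, that is, if and only if $g\in I(\ba+j)$. Hence $A\cong R/J(\ba)$.

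\section{Module structure on the quotients $I(\ba+j)/J(\ba)$}\label{structure}

The aim of this section is to identify $I(\ba+j)/J(\ba)$ with $B_{-em}$. The first lemma contains the only estimate that we need.

\begin{Lemma}\label{absorb}
Let $h\ge(b-1)(b-2)$ be a multiple of $d$. Then
$$u^hB_{-h}\subseteq A,\qquad v^hB_{-h}\subseteq A,\qquad\text{and}\qquad u^h,v^h\in B.$$
\end{Lemma}

\begin{proof}
By symmetry it is enough to treat $v^h$. Let $u^pv^q\in B_{-h}$, and write $p=p_{i_1}+\cdots+p_{i_l}$ with $l\ge 0$ as small as possible. No summand is $0$. Moreover, at most $b-1$ summands are smaller than $b$. Indeed, among any $b$ such summands, some nonempty subfamily has sum divisible by $b$, because two of the $b+1$ partial sums are congruent. This subfamily could be replaced by fewer copies of $p_n=b$.

So $q'=q_{i_1}+\cdots+q_{i_l}$ has at most $b-1$ nonzero terms, each at most $b-1$, and $u^pv^{q'}\in A$. We have $q+h\equiv-p\equiv q'\pmod b$ and
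$$q+h-q'\ge(b-1)(b-2)-(b-1)^2>-b.$$
Thus $q+h-q'$ is a non-negative multiple of $b$. Since $v^b\in A$, we get $u^pv^{q+h}\in A$.

Finally, as $d\mid h$, some non-negative integer combination $p$ of the $p_i$ is congruent to $-h$ modulo $b$. Then $u^p\in B_{-h}$, so $u^pv^h\in A\subseteq B$, and hence $v^h\in B$.
\end{proof}

\begin{Proposition}\label{sequence}
Assume that $m>(b-1)^2$, and put $f=u^{em}-v^{e(m+b)}$. Then there is an exact sequence of $R$-modules
\begin{equation}\label{ses}
0\longrightarrow B_{-em}\xrightarrow{\ \cdot f\ }A\longrightarrow R/I(\ba+j)\longrightarrow0.
\end{equation}
\end{Proposition}

\begin{proof}
Define $\psi\colon K[u,v]\to K[t]$ by $\psi(u)=t^{m+b}$ and $\psi(v)=t^m$. It sends $u^{p_i}v^{q_i}$ to $(t^b)^{a_i+j}$, so $\psi(A)\cong R/I(\ba+j)$. Multiplication by $f$ is injective, so it remains to show that
$$A\cap\ker\psi=fB_{-em}.$$
The right side is contained in the left, by Lemma \ref{absorb} and because $\psi(f)=0$.

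Conversely, $A\cap\ker\psi$ is spanned by the differences of two monomials of $A$ having the same image. Up to sign, such a difference is
$$g=u^{p+y}v^q-u^pv^{q+z},\qquad\text{where } y,z>0 \text{ and } y(m+b)=zm.$$
Both monomials have degree divisible by $b$, so $z-y=kb$ for some integer $k$. It follows that $y=km$ and $z=k(m+b)$. Since $d$ divides $p$ and $p+y$, it divides $km$, and so $e\mid k$. The first monomial shows that $v^q\in B$, and the second shows that $u^p\in B$. Therefore
\begin{equation}\label{binomial}
g=u^pv^q\bigl(u^{km}-v^{k(m+b)}\bigr),\qquad\text{with } u^pv^q\in B \text{ and } e\mid k.
\end{equation}
The factor in parentheses is a multiple of $f$ in the ring $K[u^{em},v^{e(m+b)}]$, which lies in $B$ by Lemma \ref{absorb}. Hence $g/f\in B$. As $g\in B_0$ and $f\in B_{em}$, we conclude that $g/f\in B_{-em}$.
\end{proof}

\section{Betti numbers of shifted affine monomial curves}\label{affine}

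We now read off the Betti numbers of $I(\ba+j)$ from \eqref{ses}. The main theorem follows at once.

\begin{Theorem}\label{formula}
If $m>(b-1)^2$, then for every $i\ge0$,
$$\beta_i(I(\ba+j))=\beta_i(J(\ba))+\beta_i(B_{-em}).$$
\end{Theorem}

\begin{proof}
The integers $em-b$ and $e(m+b)-b$ are multiples of $d$, are congruent to $em$ modulo $b$, and are at least $m-b\ge(b-1)(b-2)$. By Lemma \ref{absorb}, multiplication by $u^{em-b}$ and by $v^{e(m+b)-b}$ gives $R$-linear maps $\lambda,\mu\colon B_{-em}\to A$. The first map in \eqref{ses} is
$$x_n\lambda-x_1\mu.$$
It induces zero on $\Tor^R(-,K)$, because this functor is $R$-linear and its values are annihilated by $x_1$ and $x_n$. So the long exact sequence of \eqref{ses} breaks into short exact sequences
$$0\to\Tor_{i+1}^R(R/J(\ba),K)\to\Tor_{i+1}^R(R/I(\ba+j),K)\to\Tor_i^R(B_{-em},K)\to0.$$
Now take dimensions, using that $\beta_{i+1}(R/L)=\beta_i(L)$ for every ideal $L\subseteq(x_1,\dots,x_n)$.
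\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Replacing $j$ by $j+b$ replaces $m$ by $m+b$. Since $d\mid b$, this changes neither $e$ nor the class of $em$ modulo $b$. The module $B_{-em}$ in Theorem \ref{formula} is therefore the same for $j$ and for $j+b$.
\end{proof}

The bound cannot be lowered, even for $n=3$. We refer to \cite{S} for a detailed study of shifted families with three generators.

\begin{Proposition}\label{sharp}
Let $b\ge3$, $\ba=(1,b,b+1)$ and $a_1+j=(b-1)^2$. Then $\beta_0(I(\ba+j))<\beta_0(I(\ba+j+b))$.
\end{Proposition}

\begin{proof}
Here $\ba+j=((b-1)^2,\,b(b-1),\,b^2-b+1)$, so $I(\ba+j)$ contains
$$L=(x_2^{b-1}-x_1^b,\ x_3^{b-1}-x_1^{b-1}x_2).$$
As a $K[x_1]$-module, $R/L$ is generated by the $(b-1)^2$ monomials $x_2^rx_3^s$ with $0\le r,s\le b-2$. Its quotient $R/I(\ba+j)$ is free of rank $(b-1)^2$ over $K[x_1]$, since the entries of $\ba+j$ have greatest common divisor $1$. Hence $I(\ba+j)=L$ and $\beta_0(I(\ba+j))\le2$.

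For the shift $j+b$, Theorem \ref{formula} applies, with the module $B_{-1}$ and $B=K[u^{b-1},u^b,v]$. This module has two monomials of lowest degree, namely $u^{b-1}$ and $v^{b-1}$, so $\beta_0(B_{-1})\ge2$. Since $J(\ba)\ne0$, we get $\beta_0(I(\ba+j+b))\ge3$.
\end{proof}

\section{Betti numbers of shifted projective monomial curves}\label{proj}

The same argument recovers the results of \cite{V} on the homogenization $\bar I(\ba+j)\subseteq R[x_0]$ of $I(\ba+j)$. In this section each $x_i$ has degree $1$, while $u$ and $v$ have degree $1/b$. Then each $B_r$ is a graded $R$-module with degrees in $\frac1b\ZZ$. We write $\beta_{i,l}$ for the dimension of the degree $l$ part of $\Tor_i(-,K)$, taken over $R[x_0]$ in the case of $\bar I(\ba+j)$.

\begin{Theorem}\label{graded}
If $m>(b-1)^2$, then for all $i$ and $l$,
$$\beta_{i,l}(\bar I(\ba+j))=\beta_{i,l}(J(\ba))+\beta_{i,\,l-e-em/b}(B_{-em}).$$
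In particular, $\bar I(\ba+j)$ and $I(\ba+j)$ have the same total Betti numbers. Passing from $j$ to $j+b$ fixes the first summand of the Betti table and moves the second down by $e$ rows.
\end{Theorem}

\begin{proof}
Extend $\psi$ by $\psi(x_0)=1$, and put $\bar f=x_0^eu^{em}-v^{e(m+b)}$, which is homogeneous of degree $e+em/b$. The ideal $\bar I(\ba+j)$ contains $J(\ba)$, and its image $P$ in $A[x_0]$ is spanned by the homogeneous elements killed by $\psi$. Thus $\bar fB_{-em}[x_0]\subseteq P$ by Lemma \ref{absorb}. Conversely, $P$ is spanned by homogeneous differences of two monomials. By \eqref{binomial}, these are, up to sign,
$$x_0^su^pv^q\bigl(x_0^ku^{km}-v^{k(m+b)}\bigr),\qquad\text{with } s\ge0,\ u^pv^q\in B \text{ and } e\mid k,$$
and as before they lie in $\bar fB_{-em}[x_0]$. We obtain the exact sequence
$$0\longrightarrow B_{-em}[x_0]\xrightarrow{\ \cdot\bar f\ }A[x_0]\longrightarrow R[x_0]/\bar I(\ba+j)\longrightarrow0.$$
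Its first map is $x_0^ex_n\lambda-x_1\mu$, so it induces zero on $\Tor^{R[x_0]}(-,K)$. The formula follows from the long exact sequence, since $\Tor^{R[x_0]}(M[x_0],K)\cong\Tor^R(M,K)$ for every $R$-module $M$. The last two assertions follow from Theorem \ref{formula} and from the fact that $em/b$ increases by $e$ when $j$ increases by $b$.
\end{proof}

To finish, we replace the pigeonhole estimate by one in terms of Castelnuovo--Mumford regularity. Assume that $n\ge3$, so that $J(\ba)\neq0$, and put $\rho=\reg A=\reg J(\ba)-1\ge1$. We use the standard fact that the local cohomology module $H^i(A)$, with support in $(x_1,\dots,x_n)$, vanishes in degrees greater than $\rho-i$; see \cite[Chapter 4]{E}.

\begin{Lemma}\label{absorbreg}
The conclusions of Lemma \ref{absorb} hold for every multiple $h$ of $d$ with $h>b(\rho-1)$.
\end{Lemma}

\begin{proof}
The localization $A_{x_1x_n}$ is spanned by the Laurent monomials $u^pv^q$ with $d\mid p$ and $b\mid p+q$. Those with $u^p\in B$ span $A_{x_1}$, and those with $v^q\in B$ span $A_{x_n}$. Since $A$ is finite over $K[u^b,v^b]$, the \v Cech complex on $x_1,x_n$ computes its local cohomology. This gives
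$$H^1(A)\cong B_0/A\qquad\text{and}\qquad H^2(A)\cong A_{x_1x_n}/(A_{x_1}+A_{x_n}).$$
Choose $q$ with $-b\le q<0$ and $b\mid h+q$. The monomial $u^hv^q$ has degree greater than $\rho-2$, so it lies in $A_{x_1}$ or in $A_{x_n}$. The latter is impossible because $q<0$, and hence $u^h\in B$. Now $u^hB_{-h}$ lies in $B_0$ and lives in degrees greater than $\rho-1$, so it lies in $A$. The argument for $v^h$ is symmetric.
\end{proof}

\begin{Corollary}\label{regbound}
For $n\ge3$, the conclusions of Theorems \ref{main}, \ref{formula} and \ref{graded} also hold whenever $a_1+j>b(\reg J(\ba)-1)$.
\end{Corollary}

\begin{proof}
The hypothesis $m>(b-1)^2$ served only to apply Lemma \ref{absorb} to integers $h\ge m-b$. If $m>b\rho$, then Lemma \ref{absorbreg} applies to these integers instead.
\end{proof}

\end{document}
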